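\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\setlist[enumerate,1]{label=(\arabic*),font=\normalfont,itemsep=2pt,topsep=3pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pv}[1]{\llbracket #1\rrbracket}
\newcommand{\gen}[1]{\langle\llbracket #1\rrbracket\rangle}
\newcommand{\BGn}{(\mathsf{BG})_n}
\newcommand{\Pos}{\mathcal P}
\newcommand{\Bool}{\mathcal B}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gJ}{\mathrel{\mathcal J}}
\newcommand{\leJ}{\le_{\mathcal J}}
\newcommand{\val}{\operatorname{\mathsf{val}}}
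\newcommand{\Sh}{\mathsf{Sh}}

\title{Boolean Combinations of Insertion-Closed Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We characterize the Boolean combinations of regular languages that
  are closed under inserting the instances of given words; in
  algebraic terms, we determine the quotients of finite ordered
  monoids satisfying given inequalities $1\le u$. For finitely many
  inequalities, the characterization can be tested in time polynomial
  in the size of the monoid. The case $u=x^n$ solves the problem of
  Almeida and Kl\'ima on the Boolean closure of the languages closed
  under insertion of $n$-th powers. For $n\ge2$, we show moreover that
  the corresponding pseudovariety lies strictly below the best known
  upper bound and has no basis of pseudoidentities in finitely many
  variables. Some restriction on the form of the inequalities is
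  necessary: we construct finitely many inequalities in two variables
  for which the Boolean closure is undecidable.
\end{abstract}

\section{Introduction}

Ordered monoids classify families of regular languages that need not
be closed under complement~\cite{Pin95}. An inequality $u\le v$
expresses that a language is closed under replacing instances of~$u$
by the matching instances of~$v$, and passing to Boolean combinations
amounts to forgetting the order. The effect of this last step is often
hard to determine. For $1\le x$, it is described by Simon's theorem on
piecewise testable languages~\cite{Simon75}, or equivalently by the
theorem of Straubing and Th\'erien~\cite{ST88} that the quotients of
finite ordered monoids satisfying $1\le x$ are exactly the finite
$\mathcal J$-trivial monoids. For $1\le x^\omega$, one obtains the
block groups~\cite{HMPR91,PW97}. Between these two cases lie the
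inequalities $1\le x^n$, which describe closure under insertion of
$n$-th powers. Almeida and Kl\'ima~\cite{AK19} left open whether the
Boolean closure of these classes is decidable. They bounded the
corresponding pseudovariety from above by a pseudovariety $\BGn$ of
block groups, and gave evidence that this bound might be exact.

We solve this problem here, and treat all inequalities of the form
$1\le u$ at once. To a finite monoid we attach a directed graph on
pairs of elements, with an edge from $(p,q)$ to $(pc,dq)$ whenever~$c$
and~$d$ arise by cutting an instance of~$u$ in two. We prove that the
monoid is a quotient of a finite ordered monoid satisfying $1\le u$
iff the product $pq$ is constant along the cycles of this graph and
instances of~$u$ act as partial identities on $\mathcal R$- and
$\mathcal L$-classes (Theorem~\ref{T:main}). This gives a
polynomial-time algorithm. For $u=x^n$, the second condition defines
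$\BGn$, and for $n\ge2$ the first is a proper further restriction,
which cannot be expressed with any bounded number of variables
(Theorem~\ref{T:rank}). The upper bound is therefore not exact,
although it becomes a lower bound when the inequality is weakened to
$1\le x^{2n}$ (Proposition~\ref{P:sandwich}). Finally, we show that
Boolean closure does not preserve decidability in general, even for
classes defined by finitely many inequalities between words
(Theorem~\ref{T:undec}).

\subparagraph*{Related Work}
The closest work is that of Almeida and Kl\'ima~\cite{AK19}, which
contains the problem and the upper bound. They also prove that $\BGn$
satisfies the pseudoidentities provable from $1\le x^n$ whose sides
are regular over $\BGn$.

Boolean closures have mostly been studied for polynomial closures of
varieties. Steinberg~\cite{Steinberg00} shows that the polynomial
closure of a pseudovariety~$\mathsf H$ of groups generates
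$\mathsf J*\mathsf H$, and Place and Zeitoun~\cite{PZ19} decide
separation for such Boolean closures whenever separation is decidable
for the underlying group languages. Two recent preprints announce a
generic characterization of Boolean polynomial closure~\cite{Generic26}
and the decidability of all dot-depth levels~\cite{Every26}. For
$n\ge2$, however, the class defined by $1\le x^n$ is not the polynomial
closure of any variety~\cite[Cor.~3.3]{AK19}. Our
equations~\eqref{eq:cycle} with two cuts have the shape of Knast's
equation~\cite{Knast83}, which underlies the known basis of
$\mathsf J*\mathsf H$. In our setting, no bounded number of cuts
suffices.

Our construction uses two classical ideas. One is that deleting
factors can be simulated by adding transitions to an automaton, which
goes back to Benois~\cite{Benois69}. The other is Hausdorff's method
of successive differences of closed sets; see the survey by Carton,
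Perrin, and Pin~\cite{CPP18}, which also discusses the decision
problems for a lattice of languages, its Boolean closure, and its
difference hierarchy. Several other operators on pseudovarieties,
including the join, are known not to preserve
decidability~\cite{ABR92,Rhodes99}. The encoding of rewriting rules as
laws that have no unintended instances is due to
Murski\u\i~\cite{Murskii68}.

\section{Preliminaries}

We fix notation for ordered monoids and recall what we need about
finite monoids; see~\cite{Pin97} for background. Alphabets are finite.
When working in a finite monoid, we write~$\omega$ for a positive
integer such that $x^\omega$ is idempotent for all~$x$.

\subparagraph*{Ordered Monoids}
An \emph{ordered monoid} is a monoid with a partial order for which
multiplication is monotone. Given words $u,v$ over a set of variables,
it \emph{satisfies} $u\le v$ if $\theta(u)\le\theta(v)$ for every
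morphism~$\theta$ into it. For a set~$E$ of inequalities, $\pv E$ is
the class of finite ordered monoids satisfying~$E$, and $\gen E$ is the
class of homomorphic images of their underlying monoids. The latter is
a \emph{pseudovariety}: it is closed under finite products, submonoids,
and homomorphic images.

A language $L\subseteq A^*$ is \emph{$E$-closed} if $s\theta(u)t\in L$
implies $s\theta(v)t\in L$ for all $u\le v$ in~$E$, all $s,t\in A^*$,
and all morphisms~$\theta$ into~$A^*$. The regular $E$-closed languages
form a \emph{positive variety}~$\Pos_E$, and we write~$\Bool_E$ for the
class of their Boolean combinations. A regular language lies in
$\Pos_E$ iff its syntactic ordered monoid satisfies~$E$. We use the
following standard consequence of the variety theorem for ordered
monoids~\cite{Pin95,Pin97}.

\begin{propn}\label{P:variety}
  A regular language lies in $\Bool_E$ iff its syntactic monoid lies
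  in $\gen E$. If $\varphi\colon A^*\to M$ is a morphism onto a finite
  monoid, then $M\in\gen E$ iff $\varphi^{-1}(m)\in\Bool_E$ for all
  $m\in M$.
\end{propn}

\subparagraph*{Green's Relations}
In a monoid~$M$, we write $x\gR y$ if $xM=yM$, $x\gL y$ if $Mx=My$, and
$x\leJ y$ if $x\in MyM$. The equivalence induced by $\leJ$ is~$\gJ$.
Let~$M$ be finite. Then~$M$ is \emph{stable}: $xy\gJ x$ implies
$xy\gR x$, and $yx\gJ x$ implies $yx\gL x$. An element is
\emph{regular} if its $\mathcal R$-class contains an idempotent,
equivalently if its $\mathcal L$-class does.

\section{Insertion Varieties}\label{S:insertion}

\emph{Throughout this section, $U$ is a nonempty, possibly infinite,
set of nonempty words.} We write $1\le U$ for the set of inequalities
$1\le u$ with $u\in U$.

\begin{defn}
  Let $M$ be a monoid.
  \begin{enumerate}
  \item An \emph{instance} in $M$ is an element $\theta(u)$, where
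    $u\in U$ and $\theta$ is a morphism into~$M$.
  \item A \emph{cut} in $M$ is a pair
    $(\theta(u')\,a,\;b\,\theta(u''))$, where $u'xu''\in U$, $x$ is a
    variable, $\theta$ is a morphism into~$M$, and $\theta(x)=ab$ with
    $a,b\in M$.
  \item The \emph{cut graph} of $M$ has vertex set $M\times M$ and an
    edge $(p,q)\to(pc,dq)$ for all $p,q\in M$ and all cuts $(c,d)$.
  \end{enumerate}
\end{defn}

\noindent The instances are exactly the products $cd$ of cuts $(c,d)$,
and every idempotent is an instance. In a free monoid, every
factorization of an instance into two words is a cut. Morphisms
preserve instances and cuts, and both can be lifted along surjective
morphisms.

\begin{thm}\label{T:main}
  For a finite monoid $M$, the following are equivalent.
  \begin{enumerate}
  \item\label{I:member} $M\in\gen{1\le U}$.
  \item\label{I:equations} For every instance $s$ and every $y\in M$,
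    \begin{equation}\label{eq:loop}
      (sy)^\omega s=(sy)^\omega
      \qquad\text{and}\qquad
      s(ys)^\omega=(ys)^\omega,
    \end{equation}
    and for all $k\ge1$ and all cuts $(c_1,d_1),\dots,(c_k,d_k)$,
    \begin{equation}\label{eq:cycle}
      c^\omega c_1d_1\,d^\omega=c^\omega d^\omega,
      \qquad\text{where $c=c_1\cdots c_k$ and $d=d_k\cdots d_1$}.
    \end{equation}
  \item\label{I:graph} $M$ satisfies the following two conditions.
    \begin{description}
    \item[\normalfont(Loop)] For every instance $s$ and every
      $r\in M$, $rs\gR r$ implies $rs=r$, and $sr\gL r$ implies
      $sr=r$.
    \item[\normalfont(Cycle)] The map $(p,q)\mapsto pq$ is constant on
      every strongly connected component of the cut graph.
    \end{description}
  \end{enumerate}
\end{thm}

\noindent For fixed finite~$U$, the instances, the cuts, and hence the
cut graph can be computed from the multiplication table in polynomial
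time. With Proposition~\ref{P:variety}, this gives

\begin{cor}\label{C:decidable}
  For finite $U$, membership in $\gen{1\le U}$ is decidable in
  polynomial time, and membership of a regular language in
  $\Bool_{1\le U}$ is decidable.
\end{cor}

\begin{expl}
  \begin{enumerate}
  \item For $U=\{x\}$, condition (Loop) says that $M$ is both
    $\mathcal R$- and $\mathcal L$-trivial, that is,
    $\mathcal J$-trivial. The strongly connected components of the cut
    graph are then singletons, and we recover the Straubing--Th\'erien
    theorem.
  \item For $U=\{x^2\}$, the cuts $(x,x)$ and $(y,y)$ give the
    equation $(xy)^\omega x^2(yx)^\omega=(xy)^\omega(yx)^\omega$.
  \end{enumerate}
\end{expl}

\begin{rem}\label{R:pseudo}
  Theorem~\ref{T:main} also holds when $U$ consists of nonempty
  \emph{pseudowords}, i.e.\ elements of finitely generated free
  profinite monoids. Instances are then defined by continuous
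  morphisms, and a cut in~$M$ is the image, under a continuous
  morphism, of a pair $(c,d)$ of pseudowords whose product is an
  instance.
\end{rem}

\subparagraph*{Chains}
The substantial implication of Theorem~\ref{T:main} is
\ref{I:graph}$\Rightarrow$\ref{I:member}. \emph{For the rest of the
section, let~$M$ satisfy \textup{(Loop)} and \textup{(Cycle)}, fix a
surjective morphism $\varphi\colon A^*\to M$, and write
$\bar w=\varphi(w)$.} Call $L\subseteq A^*$ \emph{deletion closed} if
$svt\in L$ implies $st\in L$ whenever~$v$ is an instance in~$A^*$.
The regular deletion-closed languages are the complements of the
languages in $\Pos_{1\le U}$. We shall build the fibres of~$\varphi$
from them.

\begin{defn}
  A \emph{link} is a pair $[r,r']$ of $\mathcal R$-equivalent regular
  elements of~$M$. Its language is
  $L[r,r']=\{w\in A^*\mid r\bar w=r'\}$. A word $w\in L[r,r']$ is
  \emph{generic} for the link if $\bar w\gJ r$.
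\end{defn}

\noindent Every $w\in L[r,r']$ satisfies $r\leJ\bar w$. If
$w=w'w''$, then $p=r\bar w'$ is $\mathcal R$-equivalent to~$r$, and we
have $w'\in L[r,p]$ and $w''\in L[p,r']$. The generic words of a link
all have the same image:

\begin{lem}\label{L:value}
  For every link $[r,r']$, there is a unique $g\in M$ such that
  $g\gJ r$ and $rg=r'$. Denoting it by $\val[r,r']$, we have
  \[
    \val[r,pc]=\val[r,p]\cdot c
    \qquad\text{and}\qquad
    \val[q,r']=d\cdot\val[qd,r']
  \]
  whenever the pairs involved are links.
\end{lem}

\begin{defn}
  \begin{enumerate}
  \item A \emph{chain} is a finite, possibly empty, sequence $C$ of
    letters and links. Its language $L(C)$ and its value $\val(C)$ are
    the products of those of its entries, where $L(a)=\{a\}$ and
    $\val(a)=\bar a$ for $a\in A$. Its \emph{shape} is obtained by
    replacing each link $[r,r']$ by the $\mathcal R$-class of~$r$.
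  \item A \emph{shift} replaces two adjacent entries
    \[
      [r,pc],\ [q,r']\qquad\text{by}\qquad[r,p],\ [qd,r'],
    \]
    where $(c,d)$ is a cut in $M$ and all four pairs are links. We
    write $\Sh(C)$ for the set of chains obtained from~$C$ by zero or
    more shifts.
  \item $D(C)$ is the union of the languages $L(C')$ over all
    chains~$C'$ that lie in $\Sh(C)$ or whose shape is a proper
    subsequence of the shape of~$C$.
  \end{enumerate}
\end{defn}

\noindent Shifts preserve shapes, and there are only finitely many
chains of each length. Thus $\Sh(C)$ is finite and $D(C)$ is regular.
A shift accounts for the deletion of an instance that lies across two
adjacent links, which leads to the first lemma below. The second is
where (Cycle) is used.

\begin{lem}\label{L:closed}
  Every language $D(C)$ is deletion closed.
\end{lem}

\begin{lem}\label{L:shift}
  If $C'\in\Sh(C)$ and $C\in\Sh(C')$, then $\val(C)=\val(C')$.
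\end{lem}

\begin{lem}\label{L:cover}
  Every word $w$ lies in $L(C)$ for some chain $C$ of length less than
  $2|M|$ all of whose links $[r,r']$ satisfy $\bar w\leJ r$.
\end{lem}

\noindent By the last lemma, a word that is not generic for a link can
be described by links that lie strictly higher in the
$\mathcal J$-order. A well-founded induction then yields

\begin{propn}\label{P:fibres}
  For every chain $C$ and every $m\in M$, the language
  $D(C)\cap\varphi^{-1}(m)$ lies in $\Bool_{1\le U}$.
\end{propn}

\section{Insertion of Powers}\label{S:powers}

We now take $U=\{x^n\}$. The instances are the $n$-th powers, and the
cuts are the pairs
\begin{equation}\label{eq:powercuts}
  (z^ia,\;bz^j)\qquad\text{with $z=ab$ and $i+j=n-1$}.
\end{equation}
Corollary~\ref{C:decidable} answers the question of Almeida and
Kl\'ima:

\begin{cor}
  For every $n\ge1$, it is decidable whether a given regular language
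  is a Boolean combination of regular languages closed under insertion
  of $n$-th powers.
\end{cor}

\noindent Their upper bound $\BGn$ consists of the finite monoids
satisfying $x^{\omega+n}=x^\omega$ and
$(x^ny)^\omega=(yx^n)^\omega$~\cite[Lem.~4.1]{AK19}. The first
inclusion below is theirs~\cite[Prop.~4.2]{AK19}.

\begin{propn}\label{P:sandwich}
  A finite monoid lies in $\BGn$ iff it satisfies \textup{(Loop)} for
  $U=\{x^n\}$. Moreover,
  \[
    \gen{1\le x^n}\subseteq\BGn\subseteq\gen{1\le x^{2n}}.
  \]
\end{propn}

\noindent Every block group lies in some $\BGn$. The second inclusion
therefore refines the known fact that block groups are quotients of
finite ordered monoids satisfying $1\le x^\omega$.

\subparagraph*{Long cycles}
To see that (Cycle) cannot be dispensed with, we use the following
monoids.

\begin{defn}\label{D:Mnm}
  Let $n\ge2$ and $m\ge3$. Over the alphabet $\{x_1,\dots,x_m\}$, put
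  \[
    P=x_1x_2\cdots x_m
    \qquad\text{and}\qquad
    Q=x_m^{n-1}\cdots x_2^{n-1}x_1^{n-1}.
  \]
  Take two disjoint directed cycles, one spelling $P$ from a
  state~$p_0$ and one spelling~$Q$ from a state~$q_0$, and add a
  transition labelled~$x_m$ from~$p_0$ to the successor of~$q_0$. We
  write $M_{n,m}$ for the transition monoid of this partial
  deterministic automaton.
\end{defn}

\begin{thm}\label{T:rank}
  The monoid $M_{n,m}$ lies in $\BGn$ but not in $\gen{1\le x^n}$. Each
  of its submonoids generated by fewer than $m$ elements lies in
  $\gen{1\le x^n}$.
\end{thm}

\noindent A pseudoidentity in $k$ variables holds in a finite monoid
iff it holds in all $k$-generated submonoids. Hence:

\begin{cor}
  For $n\ge2$, the pseudovariety $\gen{1\le x^n}$ is strictly
  contained in $\BGn$. It has no basis of pseudoidentities in finitely
  many variables, not even relative to $\BGn$.
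\end{cor}

\section{General Inequalities}\label{S:general}

For every finite set $E$ of inequalities between words, membership in
$\pv E$, and hence in~$\Pos_E$, is decidable.
Corollary~\ref{C:decidable} does not extend to this generality.

\begin{thm}\label{T:undec}
  There is a finite set $E$ of inequalities between words in two
  variables such that it is undecidable, given $w\in\{a,b\}^*$, whether
  the language $wa^*\subseteq\{a,b\}^*$ lies in $\Bool_E$. In
  particular, membership in $\gen E$ is undecidable.
\end{thm}

\noindent The inequalities describe the moves of a machine. If its
computation returns to the initial configuration, then $E$-closed
languages cannot distinguish that configuration from the next one. If
the computation halts, then the initial configurations form a
difference of two regular $E$-closed languages.

\begin{rem}
  Since only one difference is needed, the proof applies to every class
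  between the differences of two languages in~$\Pos_E$ and~$\Bool_E$.
  All levels of the difference hierarchy of~$\Pos_E$ from the second
  on are therefore undecidable. Of the four decision problems listed
  in~\cite[Sec.~6]{CPP18}, only the first, membership in the lattice
  itself, is decidable for~$\Pos_E$.
\end{rem}

\section{Conclusions}

We have determined the Boolean closure of every positive variety
defined by inequalities $1\le u$, and obtained a decision procedure
when there are finitely many of them and the~$u$ are words. For
insertion of $n$-th powers with $n\ge2$, the resulting pseudovariety is
decidable in polynomial time but not finitely based, and it is strictly
smaller than $\BGn$. For arbitrary finite sets of inequalities, the
Boolean closure can be undecidable.

We have not addressed the separation problem for the classes
$\Bool_{1\le U}$. A second question concerns inequalities $x\le u$
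whose left side is a single variable. Undoing such a replacement leaves
a factor of unbounded length in place, so it is not captured by shifts.

\appendix

\section{Details for Section~\ref{S:insertion}}

\begin{proof}[Proof of Lemma~\ref{L:value}]
  Since $r$ is regular, there is an idempotent $f\gL r$. Then $rf=r$,
  and $f=tr$ for some $t\in M$. Write $r'=ry$ and put $g=tr'$. We have
  $rg=rfy=r'$. Hence $r'\leJ g\leJ r'$, so $g\gJ r$.

  For uniqueness, let $g\gJ r$ and $rg=r'$. From $f\gL r$ we get
  $fg\gL rg=r'\gJ g$, so $fg\gL g$ by stability. The idempotent~$f$ is
  an instance, and (Loop) gives $g=fg=trg=tr'$.

  For the first formula, put $g=\val[r,p]$. Then $r(gc)=pc$ and
  $r\gJ pc\leJ gc\leJ g\gJ r$, so $gc=\val[r,pc]$. For the second, put
  $h=\val[qd,r']$. Then $q(dh)=r'$ and
  $q\gJ r'\leJ dh\leJ h\gJ q$, so $dh=\val[q,r']$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:closed}]
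  Let $Z$ be the set of chains in the definition of $D(C)$. It is
  closed under shifts, and under passing to any chain whose shape is a
  proper subsequence of the current shape. Let $C'\in Z$, and let
  $svt=w_1\cdots w_k$ be a factorization witnessing $svt\in L(C')$,
  where~$v$ is a nonempty instance. Suppose that the first letter of
  this occurrence of~$v$ lies in~$w_i$ and the last in~$w_j$. Let~$w'$
  be the part of~$w_i$ before~$v$, and~$w''$ the part of~$w_j$
  after~$v$. There are three cases.
  \begin{enumerate}
  \item $i=j$, and entry $i$ is a link $[r,r']$. For $p=r\bar w'$ we
    have $p\bar v\gR p$, so $p\bar v=p$ by (Loop). Hence
    $w'w''\in L[r,r']$, and $st\in L(C')$.
  \item $j=i+1$, and entries $i$ and $j$ are both links. Write $v=cd$
    with $w_i=w'c$ and $w_j=dw''$. Then $(\bar c,\bar d)$ is a cut
    in~$M$, and the two entries have the form $[r,p\bar c]$, $[q,r']$
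    with $p=r\bar w'$. Since $w'\in L[r,p]$ and
    $w''\in L[q\bar d,r']$, the word $st$ lies in the language of a
    shift of~$C'$.
  \item Otherwise, $j\ge i+2$, or one of the entries $i,j$ is a
    letter. Remove all entries strictly between~$i$ and~$j$, and those
    of the entries $i,j$ that are letters. The factors belonging to
    these entries lie within~$v$. If entry~$i$ is a link $[r,r']$,
    replace it by $[r,r\bar w']$. If entry~$j$ is a link $[q,q']$,
    replace it by $[q\bar d,q']$, where $w_j=dw''$. The language of
    the resulting chain contains~$st$. At least one entry has been
    removed, so its shape is a proper subsequence of that of~$C'$.
  \end{enumerate}
  In each case $st\in D(C)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:shift}]
  There is a closed sequence of shifts from $C$ through $C'$ back
  to~$C$. We show that each shift in it preserves the value. Consider
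  one of them, which replaces the entries $[r,pc]$, $[q,r']$ in
  positions $i,i+1$ by $[r,p]$, $[qd,r']$. Keep these elements $r,r'$
  fixed. To any chain in the sequence, with entries $[x_0,x]$,
  $[y,y_0]$ in positions $i,i+1$, assign the vertex
  \[
    (\val[r,x],\ \val[y,r'])
  \]
  of the cut graph. This is defined because all chains in the sequence
  have the same shape.

  A shift at any other pair of positions changes neither $x$ nor~$y$.
  A shift at positions $i,i+1$ with cut $(c',d')$ changes the two inner
  endpoints from $(xc',y)$ to $(x,yd')$, for suitable $x,y$. By
  Lemma~\ref{L:value}, the vertex then changes from $(gc',d'h)$ to
  $(g,h)$, where $g=\val[r,x]$ and $h=\val[yd',r']$. Thus it moves
  backwards along an edge. As the sequence is closed, all assigned
  vertices lie in one strongly connected component. By (Cycle),
  \[
    \val[r,pc]\cdot\val[q,r']=\val[r,p]\cdot\val[qd,r'].
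  \]
  The shift under consideration leaves all other entries unchanged, so
  it preserves the value.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:cover}]
  Write $w=w_0a_1w_1\cdots a_kw_k$, where the $a_i$ are the letters at
  which the $\mathcal R$-class of the image of the current prefix
  changes. No class is visited again after it has been left, so
  $k<|M|$. Let~$t_i$ be the image of the prefix preceding~$w_i$. Then
  $t_i\bar w_i\gR t_i$, so $t_i\bar w_iy_i=t_i$ for some~$y_i$. The
  idempotent $e_i=(\bar w_iy_i)^\omega$ satisfies $e_i\bar w_i\gR e_i$
  and $t_ie_i=t_i$. In particular, $\bar w\leJ t_i\leJ e_i$. The chain
  \[
    [e_0,e_0\bar w_0],\ a_1,\ [e_1,e_1\bar w_1],\ \dots,\ a_k,\
    [e_k,e_k\bar w_k]
  \]
  has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:fibres}]
  Give each letter the \emph{weight} $0$, and each link $[r,r']$ the
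  weight $|\{x\in M\mid r\leJ x\}|\ge1$. The \emph{rank} of a chain is
  the vector $(k_{|M|},\dots,k_1,k_0)$, where~$k_i$ is the number of
  entries of weight~$i$. It depends only on the shape. Order ranks
  lexicographically, and write $C'\prec C$ if $C'$ has smaller rank
  than~$C$, or has the same rank and satisfies $|\Sh(C')|<|\Sh(C)|$.
  This relation is well-founded, and we use induction on it.

  Let $C$ have length $k$, and let $N$ be the union of the languages
  $D(C')$ over the finitely many chains $C'\prec C$ of length at most
  $k+2|M|$. We claim that
  \begin{equation}\label{eq:constant}
    \bar w=\val(C)\qquad\text{for all $w\in D(C)\setminus N$}.
  \end{equation}
  Choose a chain $C'$ as in the definition of $D(C)$ such that
  $w\in L(C')$. Since $L(C')\subseteq D(C')$ and $w\notin N$, we do not
  have $C'\prec C$. Passing to a proper subsequence of a shape lowers
  the rank, so $C'\in\Sh(C)$. Then $\Sh(C')\subseteq\Sh(C)$, and the
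  inclusion cannot be strict. Hence $C\in\Sh(C')$, and
  $\val(C')=\val(C)$ by Lemma~\ref{L:shift}.

  Let $w=w_1\cdots w_k$ witness $w\in L(C')$. Suppose that entry~$i$
  of~$C'$ is a link $[r,r']$ for which~$w_i$ is not generic, so that
  $\bar w_i$ lies strictly $\mathcal J$-above~$r$. Then
  Lemma~\ref{L:cover} provides a chain for~$w_i$, of length less than
  $2|M|$, whose entries all have smaller weight than $[r,r']$.
  Substituting it for entry~$i$ gives a chain of smaller rank and of
  length at most $k+2|M|$ whose language contains~$w$. This
  contradicts $w\notin N$. So all factors belonging to links are
  generic, and $\bar w=\val(C')$ by Lemma~\ref{L:value}. This
  proves~\eqref{eq:constant}.

  By Lemma~\ref{L:closed}, $D(C)$ and $N$ lie in $\Bool_{1\le U}$, and
  by induction so does $N\cap\varphi^{-1}(m)$.
  By~\eqref{eq:constant}, the language $D(C)\cap\varphi^{-1}(m)$ equals
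  $D(C)\cap N\cap\varphi^{-1}(m)$ if $m\ne\val(C)$, and the union of
  this language with $D(C)\setminus N$ if $m=\val(C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
  \ref{I:member}$\Rightarrow$\ref{I:equations}: Instances and cuts lift
  along surjective morphisms, so we may assume that~$M$ is itself
  ordered and that $1\le s$ for every instance~$s$. Put
  $e=(sy)^\omega$. Using $1\le s$, $1\le y^\omega$, and $y\le sy$, we
  obtain
  \[
    e\le es\le esy^\omega=e(sy)y^{\omega-1}\le e(sy)^\omega=e.
  \]
  This proves the first equation in~\eqref{eq:loop}, and the second is
  symmetric. Since $1\le c_id_i$ for all~$i$, we also have
  \[
    c^\omega d^\omega\le c^\omega c_1d_1d^\omega
    \le c^\omega c_1c_2d_2d_1d^\omega\le\dots
    \le c^{\omega+1}d^{\omega+1}\le\dots
    \le c^{2\omega}d^{2\omega}=c^\omega d^\omega,
  \]
  which proves~\eqref{eq:cycle}.

  \ref{I:equations}$\Rightarrow$\ref{I:graph}: If $rsy=r$, then
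  $r=r(sy)^\omega$, so $rs=r$ by~\eqref{eq:loop}. The other half of
  (Loop) is symmetric. Next, let $(p,q)\to(pc_1,d_1q)$ be an edge
  within a strongly connected component. Extend it to a closed walk
  with cuts $(c_1,d_1),\dots,(c_k,d_k)$. With $c,d$ as
  in~\eqref{eq:cycle}, we have $pc=p$ and $dq=q$, so
  \[
    pc_1d_1q=pc^\omega c_1d_1d^\omega q=pc^\omega d^\omega q=pq.
  \]

  \ref{I:graph}$\Rightarrow$\ref{I:member}: By Lemma~\ref{L:cover},
  finitely many languages $D(C)$ cover~$A^*$. By
  Proposition~\ref{P:fibres}, each $\varphi^{-1}(m)$ therefore lies in
  $\Bool_{1\le U}$, and Proposition~\ref{P:variety} applies.
\end{proof}

\subparagraph*{Details for Remark~\ref{R:pseudo}}
It remains true that instances and cuts lift along surjective
morphisms, that products of cuts are instances, and that idempotents
are instances. The proofs of
\ref{I:member}$\Rightarrow$\ref{I:equations}$\Rightarrow$\ref{I:graph}
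are therefore unchanged.

Suppose that $M$ satisfies~\ref{I:graph}. Write $u\in U$ as a limit of
nonempty words~$u_k$ in the same finite set of variables, and let
$\sigma$ replace each variable~$x$ by a product $x'x''$ of two new
variables. Every cut in~$M$ arising from~$u_k$ has the form
$(\psi(c),\psi(d))$, where $cd=\sigma(u_k)$ and~$\psi$ is a morphism
into~$M$. There are only finitely many triples
$(\psi,\psi(c),\psi(d))$. By compactness, a triple that occurs for
infinitely many~$k$ also arises from a factorization of $\sigma(u)$.
After discarding finitely many~$u_k$, all cuts arising from the~$u_k$
are thus cuts arising from~$u$, and the same follows for instances.
Let~$U'$ consist of the remaining words, for all $u\in U$. Then~$M$
satisfies (Loop) and (Cycle) for~$U'$, so $M\in\gen{1\le U'}$.
By continuity, $\pv{1\le U'}\subseteq\pv{1\le U}$.

\section{Details for Section~\ref{S:powers}}

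\begin{proof}[Proof of Proposition~\ref{P:sandwich}]
  We have seen that~\eqref{eq:loop} implies (Loop). The converse holds
  because $(sy)^\omega s\gR(sy)^\omega$ and
  $s(ys)^\omega\gL(ys)^\omega$. Let $s=x^n$.

  Assume~\eqref{eq:loop}. Since $(sy)^\omega s=s(ys)^\omega$, we get
  $(sy)^\omega=(ys)^\omega$, and taking $y=1$ in~\eqref{eq:loop} gives
  $x^{\omega+n}=x^\omega$. Conversely, let $M\in\BGn$ and put
  $e=(sy)^\omega=(ys)^\omega$. Then $es=se$, and this element is both
  $\mathcal R$- and $\mathcal L$-equivalent to~$e$, so it lies in the
  maximal subgroup at~$e$. From $s^{\omega+1}=s^\omega$ we get
  $(es)^{\omega+1}=(es)^\omega$. Hence $es=se=e$, which
  is~\eqref{eq:loop}.

  The first inclusion now follows from Theorem~\ref{T:main}. For the
  second, let $M\in\BGn$. Then (Loop) holds for~$x^n$, and hence
  for~$x^{2n}$. Consider an edge $(p,q)\to(pc,dq)$ within a strongly
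  connected component of the cut graph for~$x^{2n}$. We have $pc\gR p$
  and $dq\gL q$, where $c=z^ia$, $d=bz^j$, $z=ab$, and $i+j=2n-1$. If
  $i\ge n$, then $pz^n\gR p$, so $pz^n=p$. Otherwise $j\ge n$, and
  similarly $z^nq=q$. In both cases $pcdq=pz^{2n}q=pq$. So (Cycle)
  holds, and Theorem~\ref{T:main} applies.
\end{proof}

We turn to the monoid $M=M_{n,m}$ of Definition~\ref{D:Mnm}. We write
$\bar w$ for the partial map induced by a word~$w$, and~$0$ for the
empty map. A \emph{rotation} is a cyclic conjugate of~$P$ or of~$Q$.
Every letter forms a single cyclic run in~$P$ and in~$Q$, so rotations
are primitive words. A path of the automaton that starts and ends on
the same cycle stays on that cycle.

\begin{lem}\label{L:words}
  \begin{enumerate}
  \item\label{W:common} A common factor of a power of $P$ and a power
    of $Q$ has length at most~$1$. The only word that induces
    $\bar x_i$ is~$x_i$.
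  \item\label{W:period} If a factor of a power of a rotation $R$ has
    period $\pi\ge1$ and length greater than $(n-1)\pi$, then $|R|$
    divides~$\pi$.
  \item\label{W:idempotent} If $w$ is nonempty and $\bar w^\omega\ne0$,
    then $w$ is a power of a rotation. Every rotation~$R$ satisfies
    $\bar R^{\omega+1}=\bar R^\omega$. If $R$ and $S$ are distinct
    conjugate rotations, then $\bar R^\omega\bar S^\omega=0$.
  \end{enumerate}
\end{lem}

\begin{proof}
  \ref{W:common} Read indices modulo~$m$. The factors of length two of
  powers of~$P$ have the form $x_ix_{i+1}$, and those of powers of~$Q$
  have the form $x_ix_i$ or $x_ix_{i-1}$. These are different because
  $m\ge3$. A word inducing~$\bar x_i$ labels a path on each of the two
  cycles, so it has length at most~$1$. The empty word and the other
  letters induce maps different from~$\bar x_i$.

  \ref{W:period} The first letter $x$ of the factor occurs at $n$
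  positions that form an arithmetic progression with difference~$\pi$.
  If~$R$ is conjugate to~$P$, all occurrences of~$x$ are congruent
  modulo~$|R|$, and we are done. If~$R$ is conjugate to~$Q$, their
  residues form an interval, which we may translate to
  $\{0,\dots,n-2\}$. The successive differences of our~$n$ residues
  have absolute value at most $n-2$ and are all congruent to~$\pi$
  modulo $|R|\ge3(n-1)$. So they all equal one integer~$\delta$. Since
  there are only $n-1$ possible residues, $\delta=0$.

  \ref{W:idempotent} An idempotent partial map fixes the points of its
  image. So if $\bar w^\omega\ne0$, then $w^\omega$ labels a closed
  path and is a power of a rotation. By primitivity, so is~$w$. By
  primitivity and~\ref{W:common}, the positive powers of a rotation~$R$
  label closed paths at exactly one state, the \emph{base} of~$R$. The
  image of $\bar R^\omega$ consists of this state, which is fixed
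  by~$\bar R$. Finally, if $R,S$ are conjugate and
  $\bar R^\omega\bar S^\omega\ne0$, then $S^\omega$ labels a path from
  the base of~$R$ to the base of~$S$. This path stays on one cycle, so
  its label begins with~$R$, and $R=S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rank}]
  \textbf{$M$ lies in $\BGn$.} We check~\eqref{eq:loop} for
  $s=\bar z^n$ and $y=\bar w$, where we may assume that~$z$ is
  nonempty. If $(sy)^\omega=0$, then also $(ys)^\omega=0$, and there is
  nothing to prove. Otherwise $z^nw$ is a power of a rotation~$R$. By
  Lemma~\ref{L:words}\ref{W:period}, both $z$ and~$w$ are powers
  of~$R$, so all four sides in~\eqref{eq:loop} equal $\bar R^\omega$.

  \smallskip\noindent
  \textbf{$M$ does not lie in $\gen{1\le x^n}$.} For the cuts
  $(\bar x_t,\bar x_t^{\,n-1})$ with $t=1,\dots,m$,
  equation~\eqref{eq:cycle} reads
  $\bar P^\omega\bar x_1^{\,n}\bar Q^\omega=\bar P^\omega\bar
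  Q^\omega$. The right side maps $p_0$ to~$q_0$. The left side is~$0$,
  since no path is labelled~$x_1^n$.

  \smallskip\noindent
  \textbf{Submonoids.} Let $T\subseteq M$ be generated by fewer
  than~$m$ elements. By Lemma~\ref{L:words}\ref{W:common}, $\bar x_i$
  can lie in~$T$ only if it is one of the generators. Hence
  $\bar x_l\notin T$ for some~$l$. Since~$T$ inherits~\eqref{eq:loop},
  it remains to verify~\eqref{eq:cycle}. By~\eqref{eq:powercuts}, any
  $k$ cuts in~$T$ are represented by words
  \[
    c_t=z_t^{i_t}a_t,\qquad d_t=b_tz_t^{j_t}\qquad(1\le t\le k),
  \]
  where $z_t=a_tb_t$, $i_t+j_t=n-1$, and $\bar z_t\in T$. Put
  $c=c_1\cdots c_k$ and $d=d_k\cdots d_1$. We have to prove that
  \begin{equation}\label{eq:goal}
    \bar c^{\,\omega}\,\bar z_1^{\,n}\,\bar d^{\,\omega}
    =\bar c^{\,\omega}\bar d^{\,\omega}.
  \end{equation}
  We may assume that $z_1$ is nonempty and that $\bar c^{\,\omega}$ and
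  $\bar d^{\,\omega}$ are nonzero, and we discard all cuts for
  which~$z_t$ is empty. If~$c$ is nonempty, then $c\in R^+$ for a
  rotation~$R$, and if~$d$ is nonempty, then $d\in S^+$ for a
  rotation~$S$. By Lemma~\ref{L:words}\ref{W:idempotent},
  equation~\eqref{eq:goal} holds as soon as~$z_1^n$ is a power of~$R$
  or of~$S$. If~$d$ is empty, then $z_1^n=c_1$ is a prefix of~$c$, so
  $z_1\in R^+$ by Lemma~\ref{L:words}\ref{W:period}. The case where~$c$
  is empty is symmetric.

  So let $c$ and $d$ be nonempty. Define rotations $R_t,S_t$ by
  $R_0=R$, $S_0=S$, and
  \[
    R_{t-1}c_t=c_tR_t,\qquad S_td_t=d_tS_{t-1}.
  \]
  Then $c_t$ is a prefix of a power of $R_{t-1}$, and $d_t$ is a suffix
  of a power of $S_{t-1}$. Moreover, $R_k=R$ and $S_k=S$. We
  distinguish two cases.
  \begin{enumerate}
  \item \emph{$R$ and $S$ are conjugate.} Suppose that
    $R_{t-1}=S_{t-1}$. Then $d_tc_t=(b_ta_t)^n$ is a factor of a power
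    of this rotation, so $|R|$ divides $|z_t|$, and hence
    $|c_t|+|d_t|$. Now $R_t$ arises from $R_{t-1}$ by rotating $|c_t|$
    steps forwards, and $S_t$ by rotating $|d_t|$ steps backwards.
    Thus $R_t=S_t$. Since the sequence of pairs $(R_t,S_t)$ is cyclic,
    $R_t=S_t$ holds either for all~$t$ or for none.

    If it holds for all $t$, then $z_1^n=c_1d_1$ is the product of a
    prefix and a suffix of powers of~$R$, and its length is divisible
    by~$|R|$. So it is a power of~$R$, and~\eqref{eq:goal} follows. If
    it holds for none, then the two sides of~\eqref{eq:goal} are
    $\bar c_1\bar R_1^\omega\bar S_1^\omega\bar d_1$ and
    $\bar R^\omega\bar S^\omega$. Both are~$0$ by
    Lemma~\ref{L:words}\ref{W:idempotent}.

  \item \emph{One of $R,S$ is conjugate to $P$, and the other to $Q$.}
    Let~$\lambda$ be the morphism from words to $(\mathbb Z,+)$ with
    $\lambda(x_l)=1-m$ and $\lambda(x_i)=1$ for $i\ne l$. It vanishes
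    on all rotations. For each~$t$, one of the following holds.
    \begin{itemize}
    \item $j_t=0$ and $a_t$ is nonempty. Then $c_t=z_t^{n-1}a_t$ has
      period $|z_t|$ and length greater than $(n-1)|z_t|$. By
      Lemma~\ref{L:words}\ref{W:period}, $z_t\in R_{t-1}^+$, and so
      $\lambda(z_t)=0$.
    \item $i_t=0$ and $b_t$ is nonempty. Symmetrically,
      $z_t\in S_{t-1}^+$ and $\lambda(z_t)=0$.
    \item Neither of these applies. Then $j_t\ge1$ or $b_t=z_t$, and
      also $i_t\ge1$ or $a_t=z_t$. So~$z_t$ is a factor of both~$d_t$
      and~$c_t$, and it is a letter by
      Lemma~\ref{L:words}\ref{W:common}. As $\bar z_t\in T$, this
      letter is not~$x_l$, and so $\lambda(z_t)=1$.
    \end{itemize}
    Since $n\sum_t\lambda(z_t)=\lambda(c)+\lambda(d)=0$, the third
    alternative never occurs. In particular $z_1\in R^+\cup S^+$,
    and~\eqref{eq:goal} follows.\qedhere
  \end{enumerate}
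\end{proof}

\section{Details for Section~\ref{S:general}}

\subparagraph*{The machine}
Fix disjoint recursively enumerable sets $K_0,K_1\subseteq\mathbb N$
that no recursive set separates. Register machines compute all partial
recursive functions~\cite{Minsky67}. Hence there is a deterministic
machine with registers $1,\dots,r$ that behaves as follows when started
with~$e$ in register~$1$ and~$0$ in the others. It leaves its initial
state and, keeping a copy of~$e$, searches for~$e$ in enumerations
of~$K_0$ and~$K_1$. If it finds~$e$ in~$K_0$, it halts. If it
finds~$e$ in~$K_1$, it restores the initial contents of all registers
and returns to its initial state. It enters that state in no other way.

We simulate this machine by a head that moves markers $0,\dots,r$ on a
finite tape. Marker~$0$ stays on the first cell, and the distance of
marker~$i$ from that cell is the content of register~$i$. To execute an
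instruction, the head starts on the first cell, where it sees which
registers are zero. If a register has to be changed, it walks to the
corresponding marker, carries it one cell to the right or left, and
returns to marker~$0$. Number the states of the head $1,\dots,N$, with
state~$1$ reserved for the initial state of the register machine. By
adding unused states, we may assume that $N\ge r$.

Formally, a \emph{cell} is a pair $(Y,j)$ with
$Y\subseteq\{0,\dots,r\}$ and $0\le j\le N$, where $j=0$ means that the
head is absent. We put $\square=(\emptyset,0)$. A \emph{tape} is a word
of cells in which the head and each marker occur exactly once. Each
move is determined by the scanned cell and involves that cell and one
neighbour, which we take to be the right one if the head stays in
place. The moves $t\to t'$ are therefore given by finitely many
\emph{rules} $\alpha\beta\to\alpha'\beta'$ between pairs of cells. Each
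side of a rule contains the head exactly once, and the two sides
contain the same markers, each of them once. At most one move applies
to a tape. No move applies if the machine has halted or if the required
neighbour is missing.

Let $t_e$ be the initial tape for input $e$, with $e+1$ cells. The run
from $t_e\square^k$ follows the run on an unbounded tape for as long as
there is room. A finite run uses only finitely many cells, so we have:
\begin{enumerate}
\item[(T0)] If $e\in K_0$, then the tapes reachable from
  $t_e\square^*$ in at least one move form a finite union of sets of
  the forms $\{t\}$ and $t\square^*$, and none of them has state~$1$.
\item[(T1)] If $e\in K_1$, then $t_e\square^k\to t'\to^*t_e\square^k$
  for some $k$ and some tape~$t'$ whose state is not~$1$.
\end{enumerate}

\subparagraph*{The inequalities}
Put $h=r+5$. We encode a cell as
$\kappa(Y,j)=\mu_0\cdots\mu_r\,\eta_j$, where $\mu_i=b$ for $i\in Y$
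and $\mu_i=a$ otherwise, and where
\[
  \eta_0=a^{h+N+4},\qquad
  \eta_j=a\,b^h\,ab\,a^jb\,a^{N-j}\quad(1\le j\le N).
\]
Distinct cells have distinct codes, all of the same length~$\ell$, and
$\kappa(\square)=a^\ell$. We extend~$\kappa$ to words of cells. The
code of a tape contains exactly $2h-2$ letters~$b$: there are~$h$ in
the displayed factor~$b^h$, which we call the \emph{head run}, and
$r+3=h-2$ outside it.

Let $E$ consist of the inequalities
$\kappa(\alpha\beta)\le\kappa(\alpha'\beta')$ for all rules, with $a$
and~$b$ read as variables. The two sides of each inequality contain
equally many letters~$a$ and equally many letters~$b$. Each side
contains~$\eta_0$, and hence more than $2h-2$ letters~$a$.

\begin{lem}\label{L:rigid}
  Let $t$ be a tape, let $0\le k<\ell$, and let
  $\alpha\beta\to\alpha'\beta'$ be a rule. Suppose that
  $\kappa(t)a^k=s\,\theta(\kappa(\alpha\beta))\,s'$ for an endomorphism
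  $\theta$ of $\{a,b\}^*$. Then
  $s\,\theta(\kappa(\alpha'\beta'))\,s'$ equals either $\kappa(t)a^k$
  or $\kappa(t')a^k$ with $t\to t'$.
\end{lem}

\begin{proof}
  By counting letters $b$, we see that $\theta(a)$ contains no~$b$ and
  that $\theta(b)$ contains at most one. If $\theta(a)$ is empty or
  $\theta(b)$ contains no~$b$, then $\theta(a)$ and $\theta(b)$
  commute. In this case the two sides of the inequality have the same
  image, and the word is unchanged.

  Otherwise $\theta(a)=a^i$ with $i\ge1$, and $\theta(b)$ contains
  exactly one~$b$. The factor $\theta(b)^h$ of $\kappa(t)a^k$ contains
  $h$ letters~$b$, at least two of which lie in the head run. It
  therefore contains~$bb$, which forces $\theta(b)=b$. The head run is
  the only occurrence of~$b^h$ in $\kappa(t)a^k$, and it is followed
  by~$ab$. Since $\theta(b^hab)=b^ha^ib$ is a factor, $i=1$. So
  $\theta$ is the identity.

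  The head run has the same offset in the code of every cell that
  contains the head. Hence $\ell$ divides~$|s|$. As $k<\ell$, the
  occurrence of $\kappa(\alpha\beta)$ covers the codes of two
  consecutive cells of~$t$. These cells are~$\alpha$ and~$\beta$, so
  the replacement performs a move.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:undec}]
  Put
  \[
    L_e=\kappa(t_e)a^*
    =\{\kappa(t)a^k\mid t\in t_e\square^*,\ 0\le k<\ell\}.
  \]
  Let $e\in K_0$, and let $H$ consist of the words $\kappa(t)a^k$ such
  that $0\le k<\ell$ and $t$ is reachable from $t_e\square^*$ in at
  least one move. By (T0), $H$ is regular and disjoint from~$L_e$. By
  Lemma~\ref{L:rigid}, both $H$ and $L_e\cup H$ are $E$-closed. Thus
  $L_e=(L_e\cup H)\setminus H$ is a difference of two languages
  in~$\Pos_E$.

  Let $e\in K_1$, and take $k$ and $t'$ as in (T1). The words
  $\kappa(t_e\square^k)$ and $\kappa(t')$ belong to the same $E$-closed
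  languages, and hence to the same languages in~$\Bool_E$. The first
  lies in~$L_e$ and the second does not, so $L_e\notin\Bool_E$.

  The set $\{e\mid L_e\in\Bool_E\}$ therefore separates $K_0$
  from~$K_1$, and is not recursive. The word $\kappa(t_e)$ and the
  syntactic monoid of~$L_e$ are computable from~$e$, so both assertions
  follow, the second by Proposition~\ref{P:variety}.
\end{proof}

\end{document}
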